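\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{add}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\per}{\mathrm{per}}
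\newcommand{\qc}{\mathrm{qc}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\cO{\mathcal O}
\def\P{\mathcal P}
\def\T{\mathcal T}
\def\bfD{\mathbf D}
\def\bbN{\mathbb N}
\def\bbX{\mathbb X}
\def\bbY{\mathbb Y}
\def\bbZ{\mathbb Z}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\Th{\Theta}

\title{Perfect complexes without triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the perfect complexes on a quasi-compact and
  quasi-separated scheme, taken as a mere category without suspension
  or exact triangles, determine the stable $\infty$-category of perfect
  complexes. The only exceptions are the schemes with a non-empty open
  and closed part that is absolutely flat. There is an analogous
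  theorem for the bounded derived category of an abelian category.

  Both results come from a comparison of arbitrary triangulations on
  one category. For instance, in the absence of split objects all
  triangulations of an idempotent complete category have the same
  t-structures. As an application, Krause's completion of the perfect
  complexes to the bounded derived category is seen to depend on the
  underlying category alone.
\end{abstract}

\maketitle

\section{Introduction}

In this note we forget the suspension and the exact triangles of a
category of perfect complexes, and we ask how much can be recovered.
The question is suggested by Krause's paper \cite{Kr2020}. The
sequential completion is defined there for any category. However, the
suspension is used to locate $\bfD^b(\coh\bbX)$ inside the completion
of $\bfD^\per(\bbX)$, and an enhancement is used to produce its exact
triangles. It turns out that the objects and morphisms already
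determine all of this, including the enhancement.

By a \emph{model} of a category $\C$ we mean a stable
$\infty$-category $\M$ together with an equivalence of categories
$\Ho\M\iso\C$. When $\C$ is triangulated, this equivalence is not
required to preserve exact triangles or to commute with the
suspension. An \emph{absolutely flat summand} of a scheme is a
non-empty open and closed subscheme whose local rings are fields. A
noetherian scheme has such a summand precisely when one of its
connected components is the spectrum of a field.

\begin{thm}\label{th:main}
  For a quasi-compact and quasi-separated scheme $\bbX$ the following
  are equivalent:
  \begin{enumerate}
  \item Every model of the category $\bfD^\per(\bbX)$ is equivalent to
    the stable $\infty$-category of perfect complexes on $\bbX$.
  \item The scheme $\bbX$ has no absolutely flat summand.
  \end{enumerate}
\end{thm}

Thus under this condition any equivalence of categories
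$\bfD^\per(\bbX)\iso\bfD^\per(\bbY)$ forces $\bbX$ and $\bbY$ to be
derived equivalent. In particular, algebraic K-theory and topological
Hochschild homology are invariants of the underlying category. There is
a parallel result for abelian categories.

\begin{thm}\label{th:abelian}
  Let $\A$ be an essentially small abelian category. Suppose that zero
  is the only object which is projective, injective, and has every
  subobject as a direct summand. Then for each model $\M$ of the
  category $\bfD^b(\A)$ the inclusion of $\A$ extends uniquely to an
  equivalence of stable $\infty$-categories
  \[\bfD^b_\infty(\A)\iso\M.\]
\end{thm}

It follows that a linear equivalence between the derived categories of
two smooth projective varieties of positive dimension, exact or not,
agrees on coherent sheaves with a Fourier--Mukai equivalence.

The proofs rest on results about triangulated categories which need no
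model. Call an object $X$ \emph{split} if each morphism $\alpha$
starting in $X$ satisfies $\alpha=\alpha\sigma\alpha$ for some
$\sigma$. Over a field every complex is split, and one can change the
suspension almost at will. The next result shows that split objects are
the only obstacle to recovering t-structures.

\begin{thm}\label{th:t-structure}
  Let $\C$ be an essentially small idempotent complete additive
  category without non-zero split objects. Then any two triangulations
  of $\C$, possibly with different suspensions, have the same
  t-structures, with the same hearts and the same bounded objects.
\end{thm}

For \emph{triangle} equivalences $\Ho\M\iso\C$, the uniqueness of
models has a long history. It was established by Lunts and Orlov for
quasi-projective schemes \cite{LO2010}, and extended by Canonaco and
Stellari \cite{CS2018} and by Antieau \cite{An2018}, who also treats
$\bfD^b(\A)$. The general results are due to Canonaco, Neeman, and
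Stellari, for dg enhancements in \cite{CNS2022} and for stable
$\infty$-categories in \cite{CNS2026}. In all this work the suspension
and the triangles are given. We follow it in using the realisation
functor for abelian categories and in gluing from affine open subsets
for schemes. Our starting point is an observation of Freyd and Heller
\cite{Fr1966,He1968}: on finitely presented functors modulo
projectives, the inverse of the suspension acts as the third syzygy.
The new step is to pass from this information to the projective
functors themselves, that is, to the objects of $\C$.

Let us point out the limits of these results. We produce an exact
equivalence from a given equivalence, but we do not claim that the
given one is exact. Indeed, a category may carry many triangulations
\cite{Ba2002}, and even triangle equivalences between derived
categories need not be standard \cite{HXZ2026}. Also, there is no
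analogue of Theorem~\ref{th:main} for singularity categories, by an
example of Schlichting \cite{Sc2002}.

\section{The suspension of a triangulated category}\label{se:suspension}

Let $\C$ be an essentially small additive category. The addition of
morphisms is determined by the underlying category, so every
equivalence between additive categories is additive. A
\emph{triangulation} of $\C$ consists of a suspension and a class of
exact triangles, subject to Verdier's axioms. In this section we fix
two triangulations, with suspensions $\Si$ and $\Si'$.

An additive functor $H\colon\C^\op\to\Ab$ is cohomological if and only
if $HZ\to HY\to HX$ is exact whenever $Y\to Z$ is a weak cokernel of
$X\to Y$. This is because any two weak cokernels of a morphism factor
through each other. Thus \emph{both triangulations have the same
cohomological functors}.

Set $h_X=\Hom(-,X)$ and write $\mod\C$ for the category of finitely
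presented functors $\C^\op\to\Ab$. We use the following facts from
\cite{Fr1966}. The category $\mod\C$ is abelian, each $h_X$ is
projective and injective in it, and a triangle functor $\C\to\D$
extends to an exact functor $\mod\C\to\mod\D$. We write $M\sim N$ if
$M$ and $N$ are isomorphic modulo the morphisms that factor through a
projective object.

For a morphism $\alpha\colon X\to Y$ let $M(\alpha)$ denote the image
of $h_X\to h_Y$. Note that $M(\alpha)$ is projective if and only if
$h_X\to M(\alpha)$ and $M(\alpha)\to h_Y$ both split, and this means
$\alpha=\alpha\sigma\alpha$ for some $\sigma$. In that case, and when
$\C$ is idempotent complete, $\alpha$ factors through a common direct
summand of $X$ and $Y$.

\begin{defn}
  An equivalence $\Th\colon\C\to\C$ is \emph{stably trivial} if
  $M(\Th\alpha)\sim M(\alpha)$ for every morphism $\alpha$ in $\C$.
\end{defn}

Any equivalence $\Phi\colon\C\to\C$ induces an equivalence of $\mod\C$
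that takes $M(\alpha)$ to $M(\Phi\alpha)$. So the stably trivial
equivalences form a normal subgroup in the group of isomorphism classes
of all autoequivalences.

\begin{lem}\label{le:Heller}
  The equivalences $\Si^{-n}\Si'^{\,n}$ and $\Si'^{\,n}\Si^{-n}$ are
  stably trivial for all $n\in\bbZ$.
\end{lem}
\begin{proof}
  An exact triangle $X\xto{\alpha}Y\to Z\to\Si X$ yields an exact
  sequence
  \[0\lto M(\Si^{-1}\alpha)\lto h_{\Si^{-1}Y}\lto h_{\Si^{-1}Z}\lto
    h_X\lto M(\alpha)\lto 0.\]
  There is such a sequence for the second triangulation as well, and
  Schanuel's lemma gives
  $M(\Si^{-1}\alpha)\sim M(\Si'^{\,-1}\alpha)$. Applying $\Si$ we see
  that $\Si\Si'^{\,-1}$ is stably trivial. Thus $\Si$ and $\Si'$ agree
  modulo the above normal subgroup, and so do their powers.
\end{proof}

The following is the key to Theorems~\ref{th:abelian} and
\ref{th:t-structure}.

\begin{prop}\label{pr:orthogonal}
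  Suppose that $\C$ is idempotent complete and has no non-zero split
  objects. For a stably trivial equivalence $\Th$ and $X,Y\in\C$ we
  have
  \[\Hom(X,Y)=0\quad\iff\quad\Hom(X,\Th Y)=0\quad\iff\quad
    \Hom(\Th X,Y)=0.\]
\end{prop}
\begin{proof}
  It suffices to show that the first condition implies the second,
  since we may replace $\Th$ by $\Th^{-1}$. We use twice that $M\sim N$
  and $\Hom(M,N)=0$ force $M$ to be projective.

  Suppose $\Hom(X,Y)=0$ and let $\alpha\colon X\to\Th Y$. The functor
  $M(\alpha)$ is a quotient of $h_X$, while $M(\Th^{-1}\alpha)$ is a
  subfunctor of $h_Y$ and therefore vanishes at $X$. Thus there is no
  non-zero morphism $M(\alpha)\to M(\Th^{-1}\alpha)$, and $M(\alpha)$
  is projective. So $\alpha$ factors through a common direct summand
  $W$ of $X$ and $\Th Y$. Then $\Th^{-1}W$ is a direct summand of $Y$,
  and we get
  \[\Hom(W,\Th^{-1}W)=0.\]

  Now let $\beta$ be any morphism starting in $W$. The functor
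  $M(\beta)$ is a quotient of $h_W$, while $M(\Th^{-1}\beta)$ is a
  quotient of $h_{\Th^{-1}W}$ and therefore vanishes at $W$. As before,
  $M(\beta)$ is projective. This means that $W$ is split. Thus $W=0$
  and $\alpha=0$.
\end{proof}

Next we compare Verdier quotients. Here split objects are allowed.

\begin{lem}\label{le:quotient}
  Let $\P\subseteq\C$ be thick for the first triangulation and suppose
  $\Si'\P=\P$. Then $\P$ is thick for the second triangulation, and the
  class of morphisms with cone in $\P$ is the same for both. In
  particular, the two Verdier quotients $\C/\P$ agree as categories.
\end{lem}
\begin{proof}
  Let $Q$ be the quotient functor for the first triangulation. For each
  object $T$ the functor $H_T=\Hom(Q-,T)$ is cohomological. So an exact
  triangle $X\xto{\alpha}Y\to Z\to\Si'X$ of the second triangulation
  induces an exact sequence
  \[H_T(\Si'X)\lto H_T(Z)\lto H_T(Y)\lto H_T(X)\lto
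    H_T(\Si'^{\,-1}Z).\]
  If $X,Y\in\P$, then $QZ=0$. Thus $\P$ is thick for the second
  triangulation. If $Z\in\P$, then $Q\alpha$ is invertible, so the cone
  of $\alpha$ for the first triangulation is in $\P$. The converse
  follows by interchanging the triangulations.
\end{proof}

\section{Comparing t-structures}

We keep the setting of the previous section and assume that $\C$ is
idempotent complete without non-zero split objects.

\begin{proof}[Proof of Theorem~\ref{th:t-structure}]
  Fix a t-structure for the first triangulation. The subcategories
  $\C^{\le n}$ and $\C^{>n}$ are the orthogonals of each other. By
  Proposition~\ref{pr:orthogonal} they are invariant under stably
  trivial equivalences, and Lemma~\ref{le:Heller} gives
  \begin{equation}\label{eq:aisle}
    \Si'^{\,m}\C^{\le n}=\C^{\le n-m}\quad\text{and}\quad
    \Si'^{\,m}\C^{>n}=\C^{>n-m}\quad\text{for all}\quad m,n\in\bbZ.
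  \end{equation}

  It remains to find the truncation triangles. Let $X\in\C$ and let
  $\iota\colon U=\tau_{\le0}X\to X$ be its truncation for the first
  triangulation. The map $\Hom(W,\iota)$ is bijective for
  $W\in\C^{\le0}$ and injective for $W\in\C^{\le1}$. Complete $\iota$
  to an exact triangle $U\to X\to V\to\Si'U$ of the second
  triangulation. For $W\in\C^{\le0}$ and $W'=\Si'^{\,-1}W$ we have an
  exact sequence
  \[\Hom(W,U)\to\Hom(W,X)\to\Hom(W,V)\to\Hom(W',U)\to\Hom(W',X).\]
  The first map is bijective, and the last one is injective since
  $W'\in\C^{\le1}$. Thus $\Hom(W,V)=0$, and therefore $V\in\C^{>0}$.

  So $(\C^{\le0},\C^{>0})$ is a t-structure for the second
  triangulation. It has the same heart and the same bounded objects by
  \eqref{eq:aisle}.
\end{proof}

\begin{cor}
  Any two triangulations of $\C$ have the same semiorthogonal
  decompositions and the same stability conditions.
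\end{cor}
\begin{proof}
  A semiorthogonal decomposition with two components is a t-structure
  such that $\C^{\le0}=\C^{\le1}$. A stability condition amounts to a
  bounded t-structure together with a stability function on its heart
  having the Harder--Narasimhan property
  \cite[Proposition~5.3]{Br2007}.
\end{proof}

\section{The bounded derived category}

Let $\E$ be an essentially small exact category. We write
$\bfD^b_\infty(\E)$ for its bounded derived $\infty$-category and use
the following universal property; see \cite[\S7]{BCKW} and
\cite[Theorem~1]{Kl2020}.
\begin{enumerate}
\item[(U)] For a small stable $\infty$-category $\M$, restriction to
  $\E$ gives an equivalence from the $\infty$-category of exact
  functors $\bfD^b_\infty(\E)\to\M$ to that of functors $\E\to\M$ which
  preserve finite coproducts and take admissible exact sequences to
  cofibre sequences.
\end{enumerate}

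\begin{lem}\label{le:split-abelian}
  For $\A$ as in Theorem~\ref{th:abelian}, every split object of
  $\bfD^b(\A)$ is zero.
\end{lem}
\begin{proof}
  Recall that $\bfD^b(\A)$ is idempotent complete \cite{BS2001}, and
  note that suspensions and direct summands of split objects are split.
  Let $W\neq0$ be split, with top cohomology in degree $n$. The
  non-zero morphism $W\to\Si^{-n}H^nW$ factors through a common direct
  summand, so there is a split object $A\neq0$ in $\A$. The equation
  $\alpha=\alpha\sigma\alpha$ shows that each monomorphism and each
  epimorphism $A\to B$ in $\A$ splits. It also shows that each morphism
  $A\to\Si B$ is zero, since $\Hom(\Si B,A)=0$. So $A$ is injective and
  projective, and its subobjects are direct summands. This contradicts
  the assumption on $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:abelian}]
  The model $\M$ provides a second triangulation of $\bfD^b(\A)$, with
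  suspension $\Si'$. By Lemma~\ref{le:split-abelian} and
  Theorem~\ref{th:t-structure}, the standard t-structure is a bounded
  t-structure on $\M$ with heart $\A$. The mapping spaces between
  objects of a heart are discrete, and its short exact sequences are
  cofibre sequences. Thus (U) extends the inclusion $\A\to\M$ uniquely
  to an exact functor $\rho\colon\bfD^b_\infty(\A)\to\M$.

  For $B\in\A$ this yields a morphism of contravariant
  $\delta$-functors on $\A$
  \[\Hom(-,\Si^nB)\lto\Hom(-,\Si'^{\,n}B)\qquad(n\ge0)\]
  which is the identity for $n=0$. For $n>0$, each morphism
  $A\to\Si^nB$ is annihilated by some epimorphism $A'\to A$, because it
  is represented by a Yoneda extension. The same holds for each
  morphism $A\to\Si'^{\,n}B$, since $\Si'^{\,n}B\in\Si^n\A$ by
  \eqref{eq:aisle}. So both $\delta$-functors are effaceable, hence
  universal, and the morphism between them is invertible; cf.\
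  \cite[Proposition~3.1.16]{BBD1982}. For $n<0$ both sides vanish. Now
  $\A$ generates source and target of $\rho$, since both t-structures
  are bounded. Thus $\rho$ is an equivalence.
\end{proof}

\begin{exm}\label{ex:coh}
  Theorem~\ref{th:abelian} applies to $\A=\coh\bbX$ for a noetherian
  scheme $\bbX$ without absolutely flat summand.
\end{exm}
\begin{proof}
  A non-zero coherent sheaf has the residue field $k(x)$ of a closed
  point as a quotient. If the sheaf is projective and this quotient
  splits off, then $\cO_\bbX\to k(x)$ splits. Thus $\Spec k(x)$ is open
  and closed in $\bbX$.
\end{proof}

\begin{cor}
  Let $\bbX$ and $\bbY$ be connected smooth projective varieties of
  positive dimension over a field $k$. For every $k$-linear equivalence
  of categories $F\colon\bfD^b(\coh\bbX)\to\bfD^b(\coh\bbY)$ there is a
  Fourier--Mukai equivalence whose restriction to $\coh\bbX$ is
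  isomorphic to that of $F$.
\end{cor}
\begin{proof}
  Via $F$ we view $\M=\bfD^b_\infty(\coh\bbY)$ as a model of
  $\bfD^b(\coh\bbX)$ and obtain an equivalence $\rho$ that agrees with
  $F$ on $\coh\bbX$. A scalar induces two endomorphisms of $\rho$, by
  acting on the source or on the target. They agree on $\coh\bbX$,
  where the mapping spaces are discrete and $F$ is linear. So they
  agree by (U). Thus $\rho$ induces a $k$-linear triangle equivalence,
  and any such is a Fourier--Mukai functor by Orlov's theorem
  \cite{Or1997}.
\end{proof}

\section{The stalks of a perfect complex}

Categories of perfect complexes need not admit a bounded t-structure,
and for them we need a finer tool than
Proposition~\ref{pr:orthogonal}. For an object $X$ let $\add X$ denote
the class of retracts of finite direct sums of copies of $X$.

\begin{defn}
  Let $X,X'$ be objects in an essentially small triangulated category
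  $\C$. We say that $X'$ \emph{dominates} $X$ if for each morphism
  $\alpha$ starting in $X$ there is a quotient $N$ of $h_{X'}$ in
  $\mod\C$ such that $M(\alpha)\sim N$.
\end{defn}

For example, $\Th X$ dominates $X$ when $\Th$ is stably trivial, and
the zero object dominates every split object. The relation is preserved
by a Verdier quotient functor $Q$. Indeed, each morphism starting in
$QX$ is of the form $Q\alpha$ up to an isomorphism of its target, and
the extension of $Q$ to $\mod\C$ is exact and preserves projectives.

\begin{lem}\label{le:dominate}
  Suppose that no simple additive functor $\C^\op\to\Ab$ is
  cohomological. If $X'$ dominates $X$, then $X\in\add X'$.
\end{lem}
\begin{proof}
  Suppose $X\notin\add X'$. Then the morphisms into $X$ that factor
  through $\add X'$ form a proper subfunctor of $h_X$, and by Zorn's
  lemma this lies in a maximal one. So there is an epimorphism
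  $\pi\colon h_X\to S$ onto a simple functor with $S(X')=0$. We
  identify objects with their representable functors and claim:
  \begin{enumerate}
  \item[$(*)$] For each $\gamma\colon W\to X$ with $\pi\gamma=0$ there
    is $u\colon X\to X$ such that $u\gamma=0$ and $\pi u=\pi$.
  \end{enumerate}

  Choose an exact triangle $W\xto{\gamma}X\xto{\alpha}Y\to\Si W$. Then
  $q\colon h_X\to M(\alpha)$ is a cokernel of $\gamma$, so
  $\pi=\bar\pi q$ for some $\bar\pi$. We have $M(\alpha)\sim N$ for a
  quotient $N$ of $h_{X'}$. Thus the identity of $M(\alpha)$ is the sum
  of a morphism $\nu$ that factors through $N$ and a morphism that
  factors through a projective. The latter is of the form $q\sigma$,
  since $q$ is an epimorphism. Now $\bar\pi\nu=0$ because $S(X')=0$,
  and therefore $\bar\pi=\bar\pi q\sigma=\pi\sigma$. So $u=\sigma q$
  satisfies $(*)$.

  Let $A\xto{a}B\xto{b}C\to\Si A$ be an exact triangle and
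  $\xi\in S(B)$ with $\xi a=0$. Write $\xi=\pi y$ with
  $y\colon B\to X$, and apply $(*)$ to $\gamma=ya$. Then $uya=0$, so
  $uy=zb$ for some $z\colon C\to X$. Thus $\xi=\pi uy=(\pi z)b$. This
  shows that $S$ is cohomological, a contradiction.
\end{proof}

\begin{lem}\label{le:local}
  Let $R$ be a commutative local ring. If there is a simple
  cohomological functor on $\bfD^\per(R)$, then $R$ is a field.
\end{lem}
\begin{proof}
  Such a functor $S$ is non-zero on some suspension of $R$, and we may
  assume $S(R)\neq0$. Then $S$ is the quotient of $h_R$ by its unique
  maximal subfunctor, which consists of the morphisms that are not
  split epimorphisms. For a non-unit $t\in R$ consider an exact
  triangle $R\xto{t}R\xto{b}K\to\Si R$. The class of the identity in
  $S(R)$ is annihilated by $t$, so it comes from $S(K)$. This gives
  $z\colon K\to R$ such that $zb$ is a unit. From $bt=0$ we get $t=0$.
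\end{proof}

From now on $\bbX$ is a quasi-compact and quasi-separated scheme and
$\C=\bfD^\per(\bbX)$. For a quasi-compact open $U\subseteq\bbX$ set
\[\P_U:=\{E\in\C\mid E|_U=0\}.\]
The localisation theorem of Thomason and Trobaugh says that the functor
\begin{equation}\label{eq:TT}
  \C/\P_U\lto\bfD^\per(U)
\end{equation}
is fully faithful and identifies $\bfD^\per(U)$ with the idempotent
completion of $\C/\P_U$; see \cite[\S5.2]{TT1990}. Passing to the
colimit over the affine neighbourhoods of a point $x$, we see that the
stalk $E\mapsto E_x$ identifies a Verdier quotient of $\C$ with a full
triangulated subcategory of $\bfD^\per(\cO_x)$. This is all of
$\bfD^\per(\cO_x)$, since projective $\cO_x$-modules are free.

\begin{prop}\label{pr:stalk}
  Suppose that $\bbX$ has no absolutely flat summand. Then $\C$ has no
  non-zero split objects, and each stably trivial equivalence $\Th$
  satisfies
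  \[\add(\Th E)_x=\add E_x\quad\text{for all}\quad E\in\C,\;x\in\bbX.\]
\end{prop}
\begin{proof}
  Suppose that $E'$ dominates $E$. It suffices to show that
  \[Z:=\{x\in\bbX\mid E_x\notin\add E'_x\}\]
  is empty. Indeed, taking $E'=0$ gives the first assertion, and the
  second follows since $E$ and $\Th E$ dominate each other.

  The set $Z$ is closed, because a factorisation of the identity of
  $E_x$ through a finite sum of copies of $E'_x$ extends to a
  neighbourhood of $x$. Now let $x\in Z$. The object $E'_x$ dominates
  $E_x$, so $\cO_x$ is a field by Lemmas~\ref{le:dominate} and
  \ref{le:local}. Then $E_x$ and $E'_x$ are direct sums of suspensions
  of $\cO_x$, and some $\Si^n\cO_x$ occurs in $E_x$ but not in $E'_x$.
  Both decompositions extend to a neighbourhood of $x$, and this
  neighbourhood is contained in $Z$. Thus $Z$ is open and closed, and
  its local rings are fields. So $Z$ is empty.
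\end{proof}

\section{Models for perfect complexes}

We will recover a model from its localisations at the affine open
subsets. Let $T$ be a contravariant functor from the quasi-compact open
subsets of $\bbX$ to an $\infty$-category with limits. It has the
\emph{Mayer--Vietoris property} if
\[T(U_1\cup U_2)\iso T(U_1)\times_{T(U_1\cap U_2)}T(U_2)\quad
  \text{for all}\quad U_1,U_2.\]
The following lemma is well known. The empty set counts as affine.

\begin{lem}\label{le:descent}
  If $T$ has the Mayer--Vietoris property, then
  $T(\bbX)\iso\lim_VT(V)$, where $V$ runs through the affine open
  subsets of $\bbX$.
\end{lem}
\begin{proof}
  The functor $T'(U):=\lim_VT(U\cap V)$ has the Mayer--Vietoris
  property too, and we claim that $T(U)\iso T'(U)$ for all $U$. By
  induction on the size of an affine cover, first for separated and
  then for arbitrary $U$, we may assume that $U$ is affine.

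  Suppose the lemma holds for each scheme $U\cap V$. Then
  $V\mapsto T(U\cap V)$ is the right Kan extension of its restriction
  to the affine open subsets $W\subseteq U$, and therefore
  $T'(U)\simeq\lim_{W\subseteq U}T(W)\simeq T(U)$. When $\bbX$ is
  separated, $U\cap V$ is affine and the supposition is trivially true.
  This settles the separated case. The general case follows, since
  $U\cap V$ is always quasi-compact and separated.
\end{proof}

Now suppose that $\bbX$ has no absolutely flat summand and fix a model
$\M$ of $\C=\bfD^\per(\bbX)$. It provides a second triangulation of
$\C$, with suspension $\Si'$. Lemma~\ref{le:Heller} and
Proposition~\ref{pr:stalk} give
\begin{equation}\label{eq:stalk}
  \add(\Si'^{\,n}E)_x=\add\Si^nE_x\quad\text{for all}\quad
  E\in\C,\;x\in\bbX,\;n\in\bbZ.
\end{equation}
In particular $\Si'\P_U=\P_U$. So by Lemma~\ref{le:quotient} we may
view $\P_U$ as a stable subcategory of $\M$, and we set
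\[\T(U):=\Ind(\M/\P_U).\]
This is a contravariant functor in $U$.

We use the standard properties of Verdier quotients of stable
$\infty$-categories \cite[\S5]{BGT2013}. The homotopy category of
$\M/\P_U$ is the Verdier quotient $\C/\P_U$, and the compact objects of
$\T(U)$ form the idempotent completion of $\M/\P_U$. For $V\subseteq U$
the functor $\T(U)\to\T(V)$ has a fully faithful right adjoint, and its
kernel is generated by compact objects of $\T(U)$. From
Lemma~\ref{le:quotient} and \eqref{eq:TT} we obtain equivalences of
categories
\begin{equation}\label{eq:compact}
  \Ho\T(U)^c\iso\bfD^\per(U)
\end{equation}
which are compatible with restriction.

\begin{lem}\label{le:MV}
  The functor $\T$ has the Mayer--Vietoris property.
\end{lem}
\begin{proof}
  Let $U=U_1\cup U_2$ and $U_0=U_1\cap U_2$. For $i=0,1,2$ let $\K_i$
  denote the kernel of $\T(U)\to\T(U_i)$ and identify $\T(U_i)$ with
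  $\K_i^\perp$. We write $\Ga_iX\to X\to L_iX$ for the corresponding
  cofibre sequence.

  By \eqref{eq:compact}, the compact objects in $\K_i$ are the perfect
  complexes on $U$ with support in $Z_i=U\smallsetminus U_i$. Now $Z_0$
  is the disjoint union of the closed sets $Z_1$ and $Z_2$. So there
  are no non-zero morphisms between compact objects of $\K_1$ and
  $\K_2$, in either direction, and each compact object of $\K_0$ is a
  direct sum of objects from $\K_1$ and $\K_2$. It follows that
  \[\K_1\subseteq\K_2^\perp,\qquad\K_2\subseteq\K_1^\perp,\qquad
    \K_0^\perp=\K_1^\perp\cap\K_2^\perp.\]
  Thus the cofibre of $\Ga_1X\oplus\Ga_2X\to X$ lies in $\K_0^\perp$,
  which means $\Ga_1\oplus\Ga_2\iso\Ga_0$.

  The functor $\T(U)\to\T(U_1)\times_{\T(U_0)}\T(U_2)$ has a right
  adjoint that takes a compatible triple $(X_1,X_0,X_2)$ to
  $X_1\times_{X_0}X_2$. The unit $X\to L_1X\times_{L_0X}L_2X$ is
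  invertible since $\Ga_1\oplus\Ga_2\iso\Ga_0$. For the counit, observe
  that the fibre of $X_1\times_{X_0}X_2\to X_1$ is
  $\Ga_0X_2\simeq\Ga_1X_2$ and lies in $\K_1$. Thus
  $L_1(X_1\times_{X_0}X_2)\iso X_1$, and the same argument applies to
  $X_2$.
\end{proof}

For an affine open $V$ let $\F(V)$ denote the full subcategory of
$\C/\P_V$ given by the finite direct sums of copies of $\cO=\cO_\bbX$,
with the split exact structure. This is the category of finitely
generated free $\cO(V)$-modules. The functor $V\mapsto\F(V)$ does not
depend on $\M$.

\begin{lem}\label{le:affine}
  For affine $V$ there is an equivalence
  $\Ind\bfD^b_\infty(\F(V))\iso\T(V)$ which is natural in $V$.
\end{lem}
\begin{proof}
  It follows from \eqref{eq:stalk} that $\Si'^{\,n}\cO\cong\Si^nP$ for
  a vector bundle $P$ whose rank is everywhere positive. The
  restriction of $P$ to $V$ is a projective generator, so
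  \begin{equation}\label{eq:add}
    \add\Si'^{\,n}\cO=\add\Si^n\cO\quad\text{in}\quad\C/\P_V.
  \end{equation}
  In particular, $\Hom(\cO,\Si'^{\,n}\cO)=0$ in $\C/\P_V$ for all
  $n\neq0$.

  So the finite sums of copies of $\cO$ span a full subcategory of
  $\M/\P_V$ with discrete mapping spaces. It identifies with its
  homotopy category $\F(V)$, naturally in $V$. Then (U) yields an exact
  functor $\bfD^b_\infty(\F(V))\to\M/\P_V$ which is natural in $V$. It
  is fully faithful, since it induces an isomorphism on the graded
  endomorphism ring of the generator $\cO$.

  It remains to show that $\cO$ generates $\T(V)$. Let $X\in\T(V)$ with
  $\Hom(\Si'^{\,n}\cO,X)=0$ for all $n$. The functor $\Hom(-,X)$ on
  $\C/\P_V$ is cohomological for the second triangulation, and hence
  for the standard one. It vanishes on each $\Si^n\cO$ by
  \eqref{eq:add}. Every object of $\C/\P_V$ is a retract of a bounded
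  complex of finitely generated free modules. So the functor is zero,
  and $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  (2) $\Rightarrow$ (1): The preceding lemmas give equivalences
  \[\Ind\M=\T(\bbX)\iso\lim_V\T(V)\simeq
    \lim_V\Ind\bfD^b_\infty(\F(V)),\]
  and the right hand side does not depend on $\M$. Moreover, $\M$ is
  idempotent complete because its homotopy category is
  \cite[Lemma~1.2.4.6]{Lu2017}, so it identifies with the compact
  objects of $\Ind\M$. Thus any two models are equivalent, and the
  stable $\infty$-category of perfect complexes is one of them.

  (1) $\Rightarrow$ (2): Suppose there is an absolutely flat summand.
  It has dimension zero, so its affine open subsets are closed. Thus
  $\bbX=\bbX'\amalg\Spec A$ for a von Neumann regular ring $A\neq0$.
  Each perfect complex over $A$ is the sum of its shifted cohomology
  modules, and these are projective. So we have equivalences of
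  categories
  \[\bfD^\per(A)\simeq\bigoplus_{\bbZ}\proj A\simeq
    \bigoplus_{\bbN\times\bbZ}\proj A\simeq
    \bigoplus_{\bbN}\bfD^\per(A).\]
  Therefore the standard enhancement of
  $\bfD^\per(\bbX')\times\bigoplus_\bbN\bfD^\per(A)$ is a model of
  $\bfD^\per(\bbX)$. It is not generated by a single object as a thick
  subcategory, whereas the perfect complexes on $\bbX$ are
  \cite[Theorem~3.1.1]{BVB2003}.
\end{proof}

\begin{rem}
  In the proof of (2) $\Rightarrow$ (1) the assumption on $\bbX$ is
  used only to get \eqref{eq:stalk}, which is trivial when
  $\Si'\cong\Si$. So the argument also recovers the uniqueness of the
  stable $\infty$-categorical enhancement of $\bfD^\per(\bbX)$ for all
  quasi-compact and quasi-separated schemes \cite{CNS2026}.
\end{rem}

\begin{cor}
  Suppose that $\bbX$ has no absolutely flat summand. Then any two
  models of the category $\bfD_\qc(\bbX)$ of complexes with
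  quasi-coherent cohomology are equivalent.
\end{cor}
\begin{proof}
  Let $\M$ be a model. A coproduct in $\Ho\M$ is a coproduct in $\M$,
  since the homotopy groups of mapping spaces are groups of morphisms
  in $\Ho\M$. Compactness depends only on the category $\Ho\M$. By
  \cite[Theorem~3.1.1]{BVB2003} the compact objects are the perfect
  complexes, and their right orthogonal is zero. Thus
  $\M\simeq\Ind(\M^c)$, and Theorem~\ref{th:main} applies to $\M^c$.
\end{proof}

\section{Completions}

We return to the construction from \cite{Kr2020}. A sequence
$E_0\to E_1\to\cdots$ in a category $\C$ is \emph{Cauchy} if for each
$C\in\C$ almost all maps $\Hom(C,E_i)\to\Hom(C,E_{i+1})$ are bijective.
The sequential completion $\widehat\C$ identifies with the category of
functors $\colim_ih_{E_i}$ given by Cauchy sequences
\cite[Proposition~2.4]{Kr2020}. So an equivalence of categories $F$
induces an equivalence $\widehat F$ between the completions.

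Let $\bbX$ be a separated noetherian scheme and $\C=\bfD^\per(\bbX)$.
By results of Krause and of Barthel and Krause \cite[Theorems~8.2
and~B.1]{Kr2020}, the functor $E\mapsto\Hom(-,E)|_\C$ identifies
$\bfD^b(\coh\bbX)$ with
\begin{equation}\label{eq:bounded}
  \{E\in\widehat\C\mid\text{for each }C\in\C\text{ we have }
  E(\Si^nC)=0\text{ for }|n|\gg0\}.
\end{equation}
We show that this subcategory does not depend on the suspension.

\begin{thm}
  Let $\bbX$ and $\bbY$ be separated noetherian schemes and suppose
  that $\bbX$ has no absolutely flat summand. For every equivalence of
  categories $F\colon\bfD^\per(\bbX)\to\bfD^\per(\bbY)$ the completion
  $\widehat F$ restricts to an equivalence of categories
  \[\bfD^b(\coh\bbX)\iso\bfD^b(\coh\bbY).\]
  This induces an equivalence between the singularity categories, and
  on $\coh\bbX$ it agrees with a unique equivalence of stable
  $\infty$-categories
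  $\bfD^b_\infty(\coh\bbX)\iso\bfD^b_\infty(\coh\bbY)$.
\end{thm}
\begin{proof}
  Transport the triangulation of $\bfD^\per(\bbY)$ along $F$ and let
  $\Si'$ denote its suspension. Fix a Cauchy sequence with colimit $E$,
  an object $C\in\C$, and $n\in\bbZ$. For $i\gg0$ we have
  \[E(\Si^nC)\cong\Hom(\Si^nC,E_i)\quad\text{and}\quad
    E(\Si'^{\,n}C)\cong\Hom(\Si'^{\,n}C,E_i).\]
  The category $\C$ has no non-zero split objects by
  Proposition~\ref{pr:stalk}. So one of these groups vanishes if and
  only if the other does, by Lemma~\ref{le:Heller} and
  Proposition~\ref{pr:orthogonal}. Thus \eqref{eq:bounded} is the same
  for $\Si$ and $\Si'$, which gives the first assertion.

  The equivalence identifies the perfect complexes on both sides, so it
  passes to the Verdier quotients by Lemma~\ref{le:quotient}. The last
  assertion follows from Theorem~\ref{th:abelian} and
  Example~\ref{ex:coh}.
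\end{proof}

\end{document}
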